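\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Blowups for Multiple Membranes]{The Classification of Blowups for the Multiple Membrane Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we classify the blowups of the $N$-membrane problem for $N\le 4$ in every dimension. For $N=3$ this answers a question of Savin and Yu. For arbitrary $N$, we show that a connected homogeneous solution depends on at most $\max\{1,N-2\}$ variables, whatever the dimension.
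\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Background}

The regularity theory for the obstacle problem rests on Caffarelli's theorem that every blowup is a half-space solution or a quadratic polynomial \cite{Caf}. For three or more membranes pressed against each other, the corresponding theorem has been known only in the plane.

Fix weights $\omega_1,\dots,\omega_N>0$ and constant forces $f_1>\dots>f_N$. The $N$-membrane problem \cite{CV} is to minimize
$$\sum_{k}\omega_k\int\Big(\frac12|\nabla u_k|^2+f_ku_k\Big)dx\qquad\text{subject to } u_1\ge\dots\ge u_N$$
in a domain of $\R^n$, $n\ge2$. For a set of indices $I$, put $\omega_I=\sum_{j\in I}\omega_j$ and $f_I=\omega_I^{-1}\sum_{j\in I}\omega_jf_j$. The Euler--Lagrange system is
\begin{equation}\label{main}
\begin{gathered}
u_1\ge\dots\ge u_N,\qquad \Delta u_k(x)=f_{I_k(x)}\quad\text{a.e.},\\
I_k(x)=\{j:u_j(x)=u_k(x)\}.
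\end{gathered}
\end{equation}
By a solution we mean a function $u=(u_1,\dots,u_N)$ which lies in $W^{2,p}_{loc}$ for all $p<\infty$ and satisfies \eqref{main}. The case $N=2$ is the obstacle problem for $u_1-u_2$.

Savin and Yu \cite{SY1} proved $C^{1,1}$ regularity and a Weiss formula, and classified the homogeneous solutions for $n=2$. In \cite{SY3} they proved uniqueness of blowups in the plane. In \cite{SY2} they studied three membranes in $\R^n$. They singled out four classes of points where the two free boundaries meet, and proved structure theorems for three of these classes. They left open whether the four classes contain all such points when $n\ge3$; see \cite[Section 2]{SY2}. For related problems we refer to \cite{WZ,Ma}, and to Aleksanyan \cite{Ale}, who found additional blowups, with double cones as contact sets, in the double obstacle problem.

Here we answer the question of Savin and Yu affirmatively, and we obtain the classification for four membranes as well. We are not aware of an earlier classification with $N\ge3$ and $n\ge3$.

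Our starting point is the method of Lee, Park and Shahgholian for the double obstacle problem \cite[Section 3]{LPS}, which develops that of \cite{CKS}. They split a directional derivative into its positive and negative parts, and use the equality case of the monotonicity formula of \cite{ACF} to show that it has a sign. This reduces the problem to two variables, where homogeneous solutions are found from an equation on the circle.

For a system we make two changes. We replace the monotonicity formula by the Poincar\'e inequality on the sphere, which removes all but $N-1$ variables. We then replace the positive part of a derivative by its projection onto the cone of ordered vectors, as in Moreau's decomposition \cite{Mor}. This removes one more variable. Our use of partial sums extends the reformulation in \cite[Section 3]{SY2}.

\subsection{Notation}
The following symbols are used in all sections.
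$$\begin{array}{ll}
\Sp,\ \chi_E,\ |E| & \text{the unit sphere; the indicator and the measure of }E\\
t^+,\ t^- & \max(t,0),\ \max(-t,0)\\
\langle y,z\rangle & \sum_j\omega_jy_jz_j\quad\text{for }y,z\in\R^N\\
V & \{y\in\R^N:\sum_j\omega_jy_j=0\}\\
s_k(y),\ d_k(y) & \sum_{j\le k}\omega_jy_j,\quad y_k-y_{k+1}\\
S_k,\ F_k & \text{the partial sums } s_k(u),\ s_k(f)\\
w_k & \text{the gap } d_k(u),\quad 1\le k\le N-1\\
\Omega_k,\ \Lambda_k,\ \Gamma_k & \{w_k>0\},\ \{w_k=0\},\ \text{the free boundary }\partial\Omega_k\\
\Lambda & \Lambda_1\cap\dots\cap\Lambda_{N-1}
\end{array}$$
The functions $d_1,\dots,d_{N-1}$ are linear coordinates on $V$. Summation by parts gives
\begin{equation}\label{abel}
\langle y,z\rangle=\sum_{k=1}^{N-1}s_k(y)\,d_k(z)\qquad\text{for }y\in V,\ z\in\R^N.
\end{equation}

\subsection{Preliminaries}

The weighted mean of the $u_k$ has the constant Laplacian $f_{\{1,\dots,N\}}$. Subtract the mean from every $u_k$, and this constant from every $f_k$. The gaps do not change, and now $u$ and $f$ take values in $V$. We call such a solution \emph{normalized}.

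\begin{definition}[Local solutions]
The class $P_1$ consists of the normalized solutions in $B_1$ with $0\in\Gamma_1\cap\dots\cap\Gamma_{N-1}$. A \emph{blowup} of $u\in P_1$ is a locally uniform limit of $u_r(x)=r^{-2}u(rx)$ along a sequence $r\to0$. The \emph{thickness} $\delta_r(u)$ is $r^{-1}$ times the least width of a slab containing $\Lambda\cap B_r$.
\end{definition}

Every free boundary point can be brought to this form. One discards the membranes which do not meet the given one at that point, and merges those which coincide near it. A merged group $I$ is a single membrane with weight $\omega_I$ and force $f_I$.

\begin{definition}[Homogeneous global solutions]
A \emph{cone} is a solution in $\R^n$ which is homogeneous of degree two. It is \emph{connected} if $|\Lambda_k|>0$ for every $k$. The number of variables on which its gaps depend is
$$\dim u:=n-\dim\{e\in\R^n:\partial_ew_k\equiv0\text{ for all }k\}.$$
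\end{definition}

The normalized connected cones with $\dim u\le1$ can be read off from \eqref{main}. Choose a unit vector $e$, and declare each gap closed on at least one side of $\{x\cdot e=0\}$. On each side this divides the membranes into groups, and there $u_k=\frac12f_I(x\cdot e)^2$, where $I$ is the group of $k$. We call these the \emph{one-dimensional cones}. The \emph{stable half-space solution} is $u_k=\frac12f_k((x\cdot e)^+)^2$.

\begin{definition}\label{def st}
A cone is \emph{standard} if $\{1,\dots,N\}$ can be divided into intervals $I$ such that
$$u_k=q_I+p^I_k\qquad\text{for }k\in I.$$
Here $q_I$ is a quadratic form with $\Delta q_I=f_I$, and $p^I$ is a one-dimensional cone for the weights $\omega_k$ and the forces $f_k-f_I$, $k\in I$. The direction of $p^I$ may depend on $I$.
\end{definition}

Every ordered family of this form is a cone. Indeed, if $k$ is the last index of an interval, then $\Delta w_k\ge f_k-f_{k+1}>0$ a.e., so that $|\Lambda_k|=0$.

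\subsection{Main Results}

\begin{theorem}[Classification of blowups]\label{thm cla}
Let $N\le4$ and $n\ge2$. Then every cone is standard.

In particular, let $N=3$, $\omega_k=1$ and $f=(1,0,-1)$. Then every blowup of $u\in P_1$ has one of the following forms, where $t=x\cdot e$ and $|e|=1$:
\begin{enumerate}[(a)]
\item the stable half-space solution, $w_1=w_2=\frac12(t^+)^2$;
\item the unstable half-space solution, $w_1=\frac34(t^-)^2$, $w_2=\frac34(t^+)^2$;
\item a hybrid solution, $w_1=\frac12(t^+)^2$, $u_3=-\frac12x\cdot Ax$, with $A$ symmetric, $\operatorname{tr}A=1$ and $3A\ge e\otimes e$, or its image under $(u_1,u_2,u_3)\mapsto(-u_3,-u_2,-u_1)$;
\item a parabola solution, in which each $u_k$ is a quadratic form with $\Delta u_k=f_k$.
\end{enumerate}
Thus the four classes of points in \cite{SY2} exhaust $\Gamma_1\cap\Gamma_2$ in every dimension.
\end{theorem}

\begin{theorem}[Dimensionality reduction]\label{thm dim}
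Let $N$ and $n$ be arbitrary.
\begin{enumerate}[(i)]
\item If $u$ is a connected cone, then either $\dim u\le1$ or $3\le\dim u\le N-2$.
\item Let $u$ be a cone which is invariant under a group $G\subset O(n)$. If the subspace fixed by $G$ has dimension at most two, then $u$ is standard. In particular, axially symmetric cones are standard, and even cones are polynomials.
\end{enumerate}
\end{theorem}

\begin{theorem}[Alternatives at the free boundary]\label{thm fb}
Let $2\le N\le4$ and $u\in P_1$.
\begin{enumerate}[(i)]
\item Each $\Lambda_k$ has a Lebesgue density at $0$, equal to $0$ or $\frac12$.
\item If $\Lambda_k$ and $\Lambda_{k+1}$ both have density $\frac12$ at $0$, then $\Lambda_k\cap\Lambda_{k+1}$ has density $0$ or $\frac12$ at $0$.
\item If $\limsup_{r\to0}\delta_r(u)>0$, then every blowup of $u$ is a stable half-space solution.
\end{enumerate}
\end{theorem}

Part (ii) excludes a transversal crossing of consecutive free boundaries. For the three membranes in Theorem \ref{thm cla}, it is proved in \cite[Theorem 1.1]{SY2} that $\Gamma_1$ and $\Gamma_2$ are $C^{1,\log}$ hypersurfaces near a point with a stable half-space blowup. By (iii), this conclusion holds under a thickness condition along a single sequence of radii.

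We do not obtain the full classification for $N\ge5$. The first case which Theorem \ref{thm dim} leaves undecided is that of five membranes in three variables.

\section{Standard Results}

\subsection{Equations for the gaps and the partial sums}
For $1\le k\le N-1$ and a point $x$, set
$$I_k^+=\{j\le k:u_j(x)=u_k(x)\},\qquad I_k^-=\{j>k:u_j(x)=u_{k+1}(x)\},$$
and
$$g_k=f_{I_k^+}-f_{I_k^-},\qquad h_k=\frac{\omega_{I_k^+}\,\omega_{I_k^-}}{\omega_{I_k^+}+\omega_{I_k^-}}\,g_k.$$
Then $g_k\ge f_k-f_{k+1}>0$. When $I_k^+$ is fixed, both $g_k$ and $h_k$ increase strictly as $I_k^-$ grows.

\begin{lem}\label{eqs}
A solution satisfies
\begin{equation}\label{gap}
\Delta w_k=g_k\chi_{\Omega_k},\qquad \Delta S_k=F_k-h_k\chi_{\Lambda_k}\qquad\text{a.e.}
\end{equation}
Conversely, an ordered family in $W^{2,p}_{loc}$ satisfies \eqref{main} if $\Delta S_N=F_N$ and $\Delta S_k=F_k$ in $\Omega_k$ for all $k<N$.
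\end{lem}

\begin{proof}
The first identity is immediate from \eqref{main}. In $\Delta S_k$, each group of coinciding membranes contained in $\{1,\dots,k\}$ contributes its share of $F_k$. If $x\in\Lambda_k$, there remains the group $I=I_k^+\cup I_k^-$, and
$$F_k-\Delta S_k=\omega_{I_k^+}(f_{I_k^+}-f_I)=h_k.$$

For the converse, at almost every point the members of a group $I$ have equal Laplacians. Subtracting the equations for the partial sums at the two ends of $I$, we find that the common value is $f_I$.
\end{proof}

\subsection{Non-degeneracy and blowups}
The next lemma is essentially contained in \cite{SY1,SY3}. We recall the short proof, which uses the formula of Weiss \cite{Wei}.

\begin{lem}\label{blow}
Let $u\in P_1$. Every sequence $r\to0$ has a subsequence along which $u_r$ converges in $C^1_{loc}$ to a normalized cone $u^0$. No gap of $u^0$ vanishes identically, and $\chi_{\Lambda_k(u_r)}\to\chi_{\Lambda_k(u^0)}$ in $L^1_{loc}$.
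\end{lem}

\begin{proof}
Since $u$ is ordered and normalized, $S_k\ge0$. Also $S_k(0)=0$ and $\Delta S_k$ is bounded, so Harnack's inequality gives $|u|\le C|x|^2$ in $B_{1/2}$. Hence $u_r$ is bounded in $W^{2,p}_{loc}$. By Lemma \ref{eqs}, any limit $u^0$ is a solution.

By \eqref{abel} and \eqref{gap}, we have $\langle f-\Delta u,\,x\cdot\nabla u-2u\rangle=0$ a.e., because $w_k=|\nabla w_k|=0$ on $\Lambda_k$. With norms taken from $\langle\cdot,\cdot\rangle$, the functional
$$W(r)=\int_{B_1}\big(|\nabla u_r|^2+2\langle f,u_r\rangle\big)-2\int_{\partial B_1}|u_r|^2$$
therefore satisfies
$$W'(r)=\frac2r\int_{\partial B_1}|x\cdot\nabla u_r-2u_r|^2.$$
Since $W$ is bounded, $u^0$ is homogeneous of degree two.

In $\Omega_k$ we have $\Delta w_k\ge f_k-f_{k+1}$. As $0\in\Gamma_k$, the maximum principle gives $\sup_{B_r}w_k\ge cr^2$. Hence $d_k(u^0)\not\equiv0$.

On $\Omega_k(u^0)$ the indicators converge pointwise. On $\Lambda_k(u^0)$ the functions $\Delta d_k(u_r)\ge(f_k-f_{k+1})\chi_{\Omega_k(u_r)}$ converge weakly to zero, so $\chi_{\Omega_k(u_r)}\to0$ in $L^1_{loc}$ there.
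\end{proof}

\section{Properties of Homogeneous Global Solutions}

In this section, we reduce a connected cone to $N-1$ variables, and we treat the cones in two variables.

\subsection{Dimensionality Reduction}
Let $u$ be a normalized connected cone in $\R^n$, $n\ge2$. For $\sigma,\gamma\in H^1(\Sp)$, put
$$B(\sigma,\gamma)=\int_{\Sp}\big(\nabla_{\Sp}\sigma\cdot\nabla_{\Sp}\gamma-(n-1)\sigma\gamma\big).$$
We need two facts about this form.
\begin{enumerate}
\item[(B1)] If $\int_\Sp\sigma=0$, then $B(\sigma,\sigma)\ge0$, with equality only if $\sigma$ is the restriction of a linear function.
\item[(B2)] Let $O\subset\Sp$ be open. If $\Delta_\Sp\sigma+(n-1)\sigma=0$ in $O$, and $\gamma$ is continuous and vanishes outside $O$, then $B(\sigma,\gamma)=0$.
\end{enumerate}
The first is the Poincar\'e inequality. For the second, test the equation with $(\gamma-\epsilon)^+-(\gamma+\epsilon)^-$, which has compact support in $O$, and let $\epsilon\to0$.

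We define the admissible variations of $u$ by
$$\cA=\big\{\phi\in H^1(\Sp;V)\cap C(\Sp;V):\ d_k(\phi)=0\text{ on }\Lambda_k\cap\Sp\text{ for all }k\big\}.$$
For $\phi,\psi\in\cA$, set
\begin{equation}\label{Q}
Q(\phi,\psi)=\sum_{j=1}^N\omega_jB(\phi_j,\psi_j)=\sum_{k=1}^{N-1}B\big(s_k(\phi),d_k(\psi)\big).
\end{equation}
The second equality follows from \eqref{abel}.

\begin{lem}\label{lin}
\begin{enumerate}[(i)]
\item For every $e\in\R^n$, we have $\partial_eu\in\cA$ and $Q(\partial_eu,\psi)=0$ for all $\psi\in\cA$.
\item If $\phi\in\cA$, $\int_\Sp\phi=0$ and $\phi\not\equiv0$, then $Q(\phi,\phi)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By homogeneity and $W^{2,p}$ regularity, the restriction of $\partial_eu$ to $\Sp$ is continuous and lies in $H^1$. Since $w_k\ge0$, we have $\partial_ew_k=0$ on $\Lambda_k$. Thus $\partial_eu\in\cA$.

By \eqref{gap}, $\partial_eS_k$ is harmonic in $\Omega_k$. It is homogeneous of degree one, so
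\begin{equation}\label{eig}
\Delta_\Sp\,\partial_eS_k+(n-1)\partial_eS_k=0\qquad\text{in }\Omega_k\cap\Sp.
\end{equation}
By (B2), every term of the last sum in \eqref{Q} vanishes for $\phi=\partial_eu$.

(ii) By (B1), $Q(\phi,\phi)\ge0$, and equality forces each $\phi_j$ to be linear. In that case $d_k(\phi)$ is a linear function which vanishes on $\Lambda_k$. As $|\Lambda_k|>0$, it is zero. This holds for all $k$, so $\phi\equiv0$.
\end{proof}

\begin{prop}\label{red}
Define the linear map
$$M:\R^n\to V,\qquad Me=\int_\Sp\partial_eu.$$
Then $Me=0$ if and only if $\partial_eu\equiv0$. Consequently $\dim u=\operatorname{rank}M\le N-1$.
\end{prop}

\begin{proof}
By Lemma \ref{lin}(i), $Q(\partial_eu,\partial_eu)=0$. If $Me=0$, then Lemma \ref{lin}(ii) gives $\partial_eu\equiv0$. The converse is clear. Since the gaps determine a normalized solution, $\ker M$ is the space in the definition of $\dim u$.
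\end{proof}

Note that the restriction of $u$ to $(\ker M)^\perp$ is again a normalized connected cone, with the same value of $\dim u$.

\subsection{Cones in Two Variables}
The planar classification is due to Savin and Yu \cite{SY1,SY3}. We include a proof of the form that we need.

Let $n=2$. We identify homogeneous sets and functions with their traces on the circle. The Laplacian of $r^2\varphi(\theta)$ is $\varphi''+4\varphi$. We multiply the equations \eqref{gap} by $e^{2i\theta}$ and integrate by parts. The equation for $S_k$ gives
\begin{equation}\label{mom1}
\int_{\Lambda_k}h_k\,e^{2i\theta}d\theta=0.
\end{equation}
The equation for $w_k$ gives
\begin{equation}\label{mom2}
\int_{J\cap\Omega_k}g_k\,e^{2i\theta}d\theta=0\qquad\text{for every arc $J$ with endpoints in }\Lambda_k.
\end{equation}

\begin{lem}\label{arc}
Let $J$ be an open arc with $0<|J|\le\pi$, on which $I_k^+$ is constant a.e. Assume one of the following:
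\begin{enumerate}[(a)]
\item $|J\cap\Lambda_k|=0$ and $\int_Jg_ke^{2i\theta}d\theta=0$;
\item $J\subset\Lambda_k$ and $\int_Jh_ke^{2i\theta}d\theta=0$.
\end{enumerate}
Then $|J|=\pi$. If $k\le N-2$, then also $|J\cap\Lambda_{k+1}|\in\{0,\pi\}$.
\end{lem}

\begin{proof}
We use downward induction on $k$. Put $E_k=J$, and
$$E_j=J\cap\Lambda_{k+1}\cap\dots\cap\Lambda_j\qquad\text{for }k<j\le N-1.$$
Since $g_k$ and $h_k$ increase strictly with $I_k^-$, each of them equals a.e.\ on $J$ a sum $\sum_{j\ge k}c_j\chi_{E_j}$ with positive coefficients. In both cases we therefore have
\begin{equation}\label{sum}
\sum_{j=k}^{N-1}c_j\int_{E_j}e^{2i\theta}d\theta=0,\qquad c_j>0.
\end{equation}

We claim that each $E_j$ is an interval, possibly empty or a point. This is clear if $k=N-1$. If the claim fails, let $j>k$ be the first index for which it does. Then $\Omega_j$ has a component $J'$ whose closure lies in $E_{j-1}\subset J$, and so $|J'|<\pi$. Almost everywhere on $J'$, the set $I_j^+$ equals $\{k+1,\dots,j\}$ in case (a), and $I_k^+\cup\{k+1,\dots,j\}$ in case (b). By \eqref{mom2}, hypothesis (a) holds for $J'$ and the index $j$. The induction hypothesis gives $|J'|=\pi$, a contradiction.

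Now
$$\int_\alpha^\beta e^{2i\theta}d\theta=\sin(\beta-\alpha)\,e^{i(\alpha+\beta)}.$$
Intervals of length $0$ or $\pi$ do not contribute to \eqref{sum}. Suppose that some $E_j$ have length in $(0,\pi)$. These intervals are nested. Let $\alpha_0<\beta_0$ be the endpoints of the largest, and let $\theta_0$ be a point of the smallest. For each of them, $\alpha+\beta$ lies in $[\alpha_0+\theta_0,\beta_0+\theta_0]$, which has length less than $\pi$. The nonzero terms of \eqref{sum} then lie in an open half-plane of $\mathbb C$ bounded by a line through $0$, which is impossible. Hence every $E_j$ has length $0$ or $\pi$.
\end{proof}

\begin{prop}\label{plane}
A connected cone in $\R^2$ has $\dim u\le1$.
\end{prop}

\begin{proof}
After merging membranes, we may assume that $N\ge2$ and that no gap vanishes identically.

We have $I_1^+=\{1\}$ everywhere. By \eqref{mom2} and Lemma \ref{arc}, each component of $\Omega_1$ has length at least $\pi$. Since $|\Lambda_1|>0$, there is just one component, and $\Lambda_1$ is an arc of length at most $\pi$. By \eqref{mom1} and Lemma \ref{arc}, its length is $\pi$. Let $J_1,J_2$ be the open half-circles determined by its endpoints.

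We claim that, for each $k$, one of $J_1,J_2$ lies in $\Lambda_k$ and the other meets $\Lambda_k$ in a null set. Assume this for all indices up to some $k\le N-2$. Then $I_k^+$ is constant a.e.\ on each half-circle. On the one contained in $\Lambda_k$, hypothesis (b) of Lemma \ref{arc} follows from \eqref{mom1}. The other has its endpoints in $\Lambda_k$, so hypothesis (a) follows from \eqref{mom2}. Thus $|J_i\cap\Lambda_{k+1}|\in\{0,\pi\}$ for $i=1,2$. The set $\Lambda_{k+1}$ is closed, has positive measure, and is not the whole circle. This proves the claim for $k+1$.

It follows that $w_k$ vanishes on one half-circle. On the other it solves $\varphi''+4\varphi=\text{const}$ with zero Cauchy data at the endpoints. Hence $w_k=c_k((\pm x\cdot e)^+)^2$, where $e$ is normal to the line which separates $J_1$ from $J_2$.
\end{proof}

\section{Directional Monotonicity}

In this section, we exclude equality in Proposition \ref{red} for $N\ge3$. We show that equality would make all the gaps monotone in an open cone of directions, and then we determine that cone.

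Let $\cK=\{y\in V:d_k(y)\ge0\text{ for all }k\}$. Let $\Pi:V\to\cK$ be the nearest point projection for $\langle\cdot,\cdot\rangle$. It is Lipschitz and positively homogeneous. For $N=2$, it replaces the gap by its positive part.

\begin{lem}\label{proj}
For $y\in V$ and $1\le k\le N-1$,
$$s_k(y-\Pi y)\le0,\qquad s_k(y-\Pi y)\,d_k(\Pi y)=0.$$
Moreover, $d_k(\Pi y)>0$ implies $d_k(y)>0$.
\end{lem}

\begin{proof}
The vector $\rho=y-\Pi y$ satisfies $\langle\rho,z\rangle\le0$ for all $z\in\cK$, with equality for $z=\Pi y$. In view of \eqref{abel}, this gives the first two assertions.

Suppose that $d_k(\Pi y)>0$, so that $s_k(\rho)=0$. With $s_0(\rho)=s_N(\rho)=0$, we get
$$\omega_k\rho_k=-s_{k-1}(\rho)\ge0,\qquad\omega_{k+1}\rho_{k+1}=s_{k+1}(\rho)\le0.$$
Hence $d_k(y)=d_k(\Pi y)+\rho_k-\rho_{k+1}>0$.
\end{proof}

For the next three lemmas, $u$ is a normalized connected cone in $\R^n$ with
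\begin{equation}\label{ext}
n=\dim u=N-1\ge2.
\end{equation}
Then $M:\R^n\to V$ is a bijection. In particular, no gap vanishes identically.

\begin{lem}\label{dec}
Every $e\in\R^n$ can be written as $e=e_++e_-$, where for all $k$
\begin{equation}\label{comp}
\partial_{e_+}w_k\ge0,\qquad\partial_{e_-}S_k\le0,\qquad\partial_{e_+}w_k\;\partial_{e_-}S_k=0\qquad\text{in }\R^n.
\end{equation}
\end{lem}

\begin{proof}
Let $\phi=\Pi(\partial_eu)$ on $\Sp$. This function is continuous and lies in $H^1$. By Lemma \ref{proj}, the open set $O_k=\{d_k(\phi)>0\}$ is contained in $\{\partial_ew_k>0\}\subset\Omega_k$. Hence $\phi\in\cA$.

The same lemma gives $s_k(\phi)=\partial_eS_k$ in $O_k$. By \eqref{eig} and (B2), $B(s_k(\phi),d_k(\phi))=0$ for every $k$. Thus $Q(\phi,\phi)=0$.

Since $M$ is onto, there is $e_+\in\R^n$ such that $\psi=\phi-\partial_{e_+}u$ has mean zero. By Lemma \ref{lin}(i), $Q(\psi,\psi)=Q(\phi,\phi)=0$. By Lemma \ref{lin}(ii), $\psi\equiv0$. Therefore
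$$\Pi(\partial_eu)=\partial_{e_+}u$$
on $\Sp$, and in $\R^n$ by homogeneity. With $e_-=e-e_+$, \eqref{comp} follows from Lemma \ref{proj}.
\end{proof}

We introduce the cone of monotonicity and the spaces of invariance,
$$\cC=\{e:\partial_ew_k\ge0\text{ in }\R^n\text{ for all }k\},\qquad Z_k=\{e:\partial_ew_k\equiv0\}.$$
The set $\cC$ is a closed convex cone. It contains no line, because $\dim u=n$. Each $Z_k$ is a proper subspace of $\R^n$.

\begin{lem}[Directional monotonicity]\label{mon}
The cone $\cC$ has nonempty interior, and $\partial\cC\subset Z_1\cup\dots\cup Z_{N-1}$.
\end{lem}

\begin{proof}
We give $\R^n$ the inner product
$$(e,e')=\int_\Sp\langle\partial_eu,\partial_{e'}u\rangle=\sum_{k}\int_\Sp\partial_eS_k\,\partial_{e'}w_k.$$
It is positive definite by \eqref{ext}. By \eqref{comp}, we have $e_+\in\cC$, $(e_-,e_+)=0$, and $(e_-,c)\le0$ for all $c\in\cC$. Hence $e_+$ is the point of $\cC$ nearest to $e$ for this inner product.

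If $e$ is orthogonal to $\cC$, then $e_+=(-e)_+=0$. By \eqref{comp}, both $\partial_eS_k\le0$ and $\partial_eS_k\ge0$ hold for all $k$, so $e=0$. Thus $\cC$ spans $\R^n$ and has nonempty interior.

Next we show that each $\Omega_k$ is connected. Let $c\in\operatorname{int}\cC$ and $y\in\Omega_k$. For large $t$ we have $tc-y\in\cC$, and so $w_k(tc)\ge w_k(y)>0$. Hence $\operatorname{int}\cC\subset\Omega_k$. The ray $\{y+tc:t\ge0\}$ stays in $\Omega_k$ and enters the convex set $\operatorname{int}\cC$. This proves connectedness.

Finally, let $e\in\partial\cC$, and let $\nu\ne0$ be an outer normal of $\cC$ at $e$ for $(\cdot,\cdot)$. Then $(e+\nu)_+=e$ and $(e+\nu)_-=\nu$. By \eqref{comp},
$$\partial_ew_k\,\partial_\nu S_k=0\qquad\text{for all }k.$$
Suppose that $e$ lies in no $Z_k$. Then, for each $k$, the function $\partial_\nu S_k$ vanishes on a nonempty open subset of $\Omega_k$. It is harmonic in the connected set $\Omega_k$, so it vanishes in all of $\Omega_k$. Since $\partial_\nu w_k=0$ outside $\Omega_k$, we obtain $(\nu,\nu)=0$, a contradiction.
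\end{proof}

\begin{lem}\label{half}
There are linearly independent vectors $a_1,\dots,a_{N-1}$ such that $w_k=((x\cdot a_k)^+)^2$ for every $k$.
\end{lem}

\begin{proof}
Let $L$ be the set of those $k$ for which $Z_k$ is a hyperplane. For $k\in L$, the gap $w_k$ is a nonzero homogeneous function of one variable which vanishes on a set of positive measure. So $w_k=((x\cdot a_k)^+)^2$ for some $a_k\neq0$. Put
$$\cC'=\{e:a_k\cdot e\ge0\text{ for all }k\in L\}\supset\cC,\qquad U=\operatorname{int}\cC'\setminus\bigcup_{k\notin L}Z_k.$$
The set $U$ is an open convex set with finitely many subspaces of codimension at least two removed. Hence it is connected and dense in $\cC'$. By Lemma \ref{mon}, it meets $\operatorname{int}\cC$ and does not meet $\partial\cC$. Therefore $U\subset\cC$, and $\cC'=\cC$.

Since $\cC$ contains no line, the vectors $a_k$, $k\in L$, span $\R^n$. As $n=N-1$, the set $L$ contains every index, and the $a_k$ are independent.
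\end{proof}

\begin{prop}\label{strict}
If $N\ge3$, then every connected cone has $\dim u\le N-2$.
\end{prop}

\begin{proof}
Otherwise Proposition \ref{red} gives $\dim u=N-1$. After normalizing and restricting to $(\ker M)^\perp$, we are in the situation \eqref{ext}.

By Lemma \ref{half}, $\Delta w_1$ is constant in $\Omega_1=\{x\cdot a_1>0\}$. Since $a_1$ and $a_2$ are independent, both $\Omega_1\cap\Omega_2$ and $\Omega_1\cap\Lambda_2$ have positive measure. By \eqref{gap}, we have $\Delta w_1=f_1-f_2$ a.e.\ on the first set, and $\Delta w_1>f_1-f_2$ a.e.\ on the second. This is a contradiction.
\end{proof}

\section{Classification of Blowups}

We now pass from connected cones to general ones, and prove Theorems \ref{thm dim} and \ref{thm cla}.

\begin{lem}\label{split}
Let $u$ be a cone. Cut $\{1,\dots,N\}$ between $k$ and $k+1$ whenever $|\Lambda_k|=0$. For each resulting interval $I$, we have $u_k=q_I+p^I_k$ for $k\in I$. Here $q_I$ is a quadratic form with $\Delta q_I=f_I$, and $p^I$ is a normalized connected cone for the weights $\omega_k$ and the forces $f_k-f_I$.
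\end{lem}

\begin{proof}
For a.e.\ $x$, no group $I_k(x)$ crosses a cut. Hence $(u_k)_{k\in I}$ solves \eqref{main} by itself, and it is connected by construction. Its weighted mean $q_I$ has constant Laplacian $f_I$. Thus $q_I$ is smooth and homogeneous of degree two, so it is a quadratic form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm dim}]
(i) If $N\le2$, then $\dim u\le1$ by Proposition \ref{red}. If $N\ge3$, then $\dim u\le N-2$ by Proposition \ref{strict}. If $\dim u$ were $2$, the restriction of the normalized cone to $(\ker M)^\perp$ would contradict Proposition \ref{plane}.

(ii) Each $p^I$ in Lemma \ref{split} is invariant under $G$. Its map $M$ therefore satisfies $M(Re)=Me$ for all $R\in G$ and $e\in\R^n$. The vectors $Re-e$ span the orthogonal complement of the subspace fixed by $G$. By Proposition \ref{red}, $\dim p^I$ is at most the dimension of that fixed subspace. So $\dim p^I\le2$, and (i) gives $\dim p^I\le1$. Hence $u$ is standard. If $u$ is even, we take $G=\{\pm\mathrm{Id}\}$ and obtain $p^I\equiv0$ for every $I$.
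\end{proof}

\begin{proof}[Proof of Theorem \ref{thm cla}]
Each $p^I$ in Lemma \ref{split} has at most four membranes. By Theorem \ref{thm dim}(i), it is a one-dimensional cone. Thus $u$ is standard.

Now let $N=3$, $\omega_k=1$ and $f=(1,0,-1)$. By Lemma \ref{blow}, a blowup is a normalized cone with no identically vanishing gap. If there is no cut, then $\Lambda_1$ and $\Lambda_2$ are equal or opposite half-spaces, which gives (a) or (b). If there are two cuts, we have (d).

If there is one cut, we may assume by symmetry that the intervals are $\{1,2\}$ and $\{3\}$. Then $w_1=\frac12(t^+)^2$ and $u_3=-\frac12x\cdot Ax$ with $\operatorname{tr}A=1$. The normalization gives
$$w_2=\tfrac34\,x\cdot Ax-\tfrac14(t^+)^2.$$
This is nonnegative exactly when $3A\ge e\otimes e$, and we have (c).
\end{proof}

\begin{remark}
The same proof shows, for any $N$, that a cone is standard unless four consecutive contact sets have positive measure.
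\end{remark}

\section{Proof of Theorem \ref{thm fb}}

By Lemma \ref{blow} and Theorem \ref{thm cla}, every blowup $u^0$ of $u$ is a standard cone with no identically vanishing gap. Thus each $\Lambda_k(u^0)$ is a null set or a half-space. We need one more property of these cones.

\begin{lem}\label{thin}
If $u^0$ is not a stable half-space solution, then $\Lambda(u^0)$ lies in a hyperplane.
\end{lem}

\begin{proof}
Suppose that there is only one interval in Definition \ref{def st}. Then two of the contact sets are opposite half-spaces, and the claim follows.

Otherwise, let $k<N$ be the last index of the first interval $I$. Then $s_k(u^0)=\omega_Iq_I$ is a nonnegative quadratic form with Laplacian $F_k>0$. Its zero set is a proper subspace, and it contains $\Lambda(u^0)=\{u^0=0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm fb}]
Let $E$ be an intersection of some of the sets $\Lambda_k$, and put $\vartheta_E(r)=|E\cap B_r|/|B_r|$. This function is continuous in $r$, so its limit points as $r\to0$ form an interval. By Lemma \ref{blow}, each limit point is the density at $0$ of the corresponding set for some blowup. If all these densities lie in $\{0,\frac12\}$, it follows that $\vartheta_E(r)$ converges to one of the two values.

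Taking $E=\Lambda_k$ proves (i).

Under the assumption of (ii), the indices $k,k+1,k+2$ lie in the same interval for every blowup $u^0$. Hence $\Lambda_k(u^0)$ and $\Lambda_{k+1}(u^0)$ are equal or opposite half-spaces. Taking $E=\Lambda_k\cap\Lambda_{k+1}$ proves (ii).

For (iii), choose $r_i\to0$ such that $\delta_{r_i}(u)\ge\epsilon_0>0$ and $u_{r_i}\to u^0$. Suppose that $\Lambda(u^0)$ lies in a hyperplane. By uniform convergence, $\Lambda(u_{r_i})\cap B_1$ then lies in any given slab around this hyperplane for large $i$, which contradicts the choice of $r_i$. By Lemma \ref{thin}, $u^0$ is a stable half-space solution.

By the same lemma, the density of $\Lambda$ for a blowup is $\frac12$ if the blowup is a stable half-space solution, and $0$ otherwise. Taking $E=\Lambda$, we find that $\vartheta_\Lambda(r)\to\frac12$. Hence every blowup is a stable half-space solution.
\end{proof}

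\end{document}
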